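\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\renewcommand{\H}{\mathbb H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathbf e}
\newcommand{\oo}{\mathfrak o}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
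\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\bf\Large Nearly holomorphic Siegel Eisenstein series:\\[.5ex] optimal denominators and the exact range of cuspidality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the Siegel Eisenstein series of degree $2n$, weight $k$, level $N$ and character $\chi$ at the points $s=-m_0$, where $m_0\ge0$ is an integer. For $N>1$ we prove that its pullback to $\H_n\times\H_n$ is cuspidal except when $k-2m_0=n+1$ and $\chi^2=1$, and that in this case it is never cuspidal. We also bound the denominators of its Fourier coefficients at every cusp and at every prime, including $2$ and the primes dividing $N$. Apart from two explicit special configurations, the bound at $p$ is the best one that depends only on $n$, $k$, $m_0$ and the $p$-parts of $N$ and $\chi$.
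\end{abstract}

\tableofcontents

\section{Introduction}
Write $\H_n$ for the Siegel upper half space of degree $n$. Much of what is known about critical values of standard $L$-functions of Siegel cusp forms comes from restricting a Siegel Eisenstein series on $\H_{2n}$ to $\H_n\times\H_n$; see \cite{Ga84,BS,Sh00}. Pitale, Saha and Schmidt \cite{PSS1} obtained such a pullback formula for vector-valued cusp forms of arbitrary level. We recall its kernel.

Let $k,N$ be positive integers, and let $\chi$ be a primitive Dirichlet character of conductor dividing $N$ with $\chi(-1)=(-1)^k$. For $Z\in\H_{2n}$ put
\[
 E_{k,N}^\chi(Z,s;1)=\sum_{\gamma=\mat ABCD}\chi(\det D)\,\det(\mathrm{Im}\,\gamma Z)^s\det(CZ+D)^{-k}.
\]
Here $\gamma$ runs over the elements of $\Sp_{4n}(\Z)$ with $C\equiv0\bmod N$, taken modulo those with $C=0$ on the left, and the series is continued meromorphically in $s$. For $h\in\Sp_{4n}(\hat\Z)$ let $E_{k,N}^\chi(Z,s;h)=E_{k,N}^\chi(Z,s;1)|_kh$, where $h$ acts through its class modulo $N$. Given an integer $m_0\ge0$, we write throughout
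\[
 \ell=k-2m_0,\qquad j=\ell-n.
\]
Following \cite{PSS2}, we set $\Lambda^N(s)=L^N(2s,\chi)\prod_{i=1}^nL^N(4s-2i,\chi^2)$ and
\[
 E(Z;h)=\pi^{n+n^2-(2n+1)k+(2n+2)m_0}\Big[\Lambda^N\big(s+\tfrac k2\big)E_{k,N}^\chi(Z,s;h)\Big]_{s=-m_0}.
\]
The kernel that represents the value of the standard $L$-function at $j$ is
\begin{equation}\label{pullback}
 E\big(\mat{Z_1}{}{}{Z_2};Q_\tau\big),\qquad
 Q_\tau=\left[\begin{smallmatrix}I_n&0&0&0\\0&0&0&\tau I_n\\0&0&I_n&I_n\\\tau^{-1}I_n&-\tau^{-1}I_n&0&0\end{smallmatrix}\right],\quad\tau\in\hat\Z^\times.
\end{equation}
We call the case $j=1$, $\chi^2=1$ the \emph{exceptional case}. Outside it, and for $0\le m_0\le\frac{k-n-1}2$ (that is, $j\ge1$), the function $E(Z;h)$ is a nearly holomorphic modular form. It thus has an expansion
\[
 E(Z;h)=\sum_{T\ge0}a_T\big((4\pi Y)^{-1}\big)\,e^{2\pi i\tr(TZ)},\qquad Z=X+iY,
\]
with polynomials $a_T$. By its \emph{Fourier coefficients} we mean the coefficients of these polynomials.

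The algebraicity of the corresponding $L$-values is known \cite{HPSS}. For the study of their integrality, and of congruences, one wants answers to two questions.
\begin{enumerate}
\item For which $m_0$ is the pullback \eqref{pullback} cuspidal?
\item What are the denominators of the Fourier coefficients of $E(Z;h)$?
\end{enumerate}

For holomorphic series, the first question was treated by Garrett \cite{Ga92} and Brown \cite{Br11}, and the second by B\"ocherer \cite{Bo}, B\"ocherer--Schmidt \cite{BS} and Brown \cite{Br07}, among others. The strongest general result that we know of is \cite[Theorem 1.1]{PSS2}. It gives cuspidality for $N>1$ and $0\le m_0\le\frac{k-2n-2}2$, the range of absolute convergence. This leaves out all critical points $1\le j\le n+1$. It also gives $p$-integrality for $p\nmid2N$, $p\ge2k$, and says nothing about the other primes. At primes dividing the level, the ramified Siegel series have been evaluated in special cases \cite{Gu,Wa}. In the exceptional case it is known that the Eisenstein series itself fails to be nearly holomorphic. Horinaga and Kakuhama \cite{HK} change the section for this reason, and Takeda \cite{Ta} computes the non-holomorphic terms in level one.

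We answer the first question completely, and the second at all primes. Let $G(\chi)$ be the Gauss sum of $\chi$, and let $M_\chi$ be the least common multiple of the conductor of $\chi$ and the primes dividing $N$. Put
\begin{equation}\label{cdef}
 c=\frac{N^{2n(k-m_0)}\,M_\chi^{\,j}}{2^{2nk+\ell-n^2}\,G(\chi)}\;(j-1)!\,\prod_{i=1}^n(2k-2m_0-2i)!\qquad(j\ge1).
\end{equation}
Let $p$ be any prime and $v$ a valuation of $\overline\Q$ with $v(p)=1$. We put $\varepsilon_v=0$, except in the following two configurations.
\begin{itemize}
\item[(a)] If $N$ is a power of $p$ (possibly $N=1$), then $\varepsilon_v$ is the minimum, over all primes $q\ne p$, of the valuation of $(q^\ell-\chi(q))\prod_{i=1}^n(q^{2\ell-2i}-\chi(q)^2)$.
\item[(b)] If $p=2$, $j=1$, and $N$ has exactly one odd prime divisor, then $\varepsilon_v=1$.
\end{itemize}

\begin{theorem}\label{main}
With the above notation, the following hold.
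\begin{enumerate}
\item Let $N>1$, and let $m_0\ge0$ be any integer. Outside the exceptional case, the pullback \eqref{pullback} is a nearly holomorphic cusp form in each of $Z_1$ and $Z_2$; it is zero if $m_0>\frac{k-n-1}2$. In the exceptional case it is cuspidal in neither variable, and it is not a nearly holomorphic modular form.

\item Let $N\ge1$ and $0\le m_0\le\frac{k-n-1}2$, and exclude the exceptional case. For every $h\in\Sp_{4n}(\hat\Z)$, every prime $p$ and every $v$ above $p$, each Fourier coefficient $A$ of $c\,E(Z;h)$ satisfies
\[
 v(A)\ge-\varepsilon_v.
\]
In particular, these coefficients are algebraic integers if $N$ has at least two prime divisors (at least two odd ones when $j=1$).

\item The constant $c$ is optimal at every prime, in the following sense. Fix $n$, $k$, $0\le m_0\le\frac{k-n-1}2$, a valuation $v$ above $p$, an integer $N_0\ge1$, and a primitive character $\chi_0$ of conductor dividing $N_0$. For every sufficiently large prime $q\equiv-1\bmod4p$ there is a character $\psi$ modulo $q$, with $\psi^2\ne1$ and $\chi_0\psi(-1)=(-1)^k$, such that for $N=N_0q$ and $\chi=\chi_0\psi$ some Fourier coefficient $A$ of $c\,E(Z;\iota)$ has $v(A)=0$. Here $\iota=\mat0{I_{2n}}{-I_{2n}}0$.
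\end{enumerate}
\end{theorem}

\begin{remark}
The number $v(c)$ depends only on $n,k,m_0$ and the $p$-parts of $N$ and $\chi$. Part 3 shows that it cannot be lowered for any choice of these data. For example, given an odd prime $p$, the forms $E(Z;h)$ of part 2 are $p$-integral for all $N>1$ prime to $p$, all $\chi$ and all $h$ if and only if $p>2k-2m_0-2$. Part 2 contains the integrality statement of \cite{PSS2}; for $N=1$, take $q$ to be a primitive root modulo $p$. That paper expands in $(2\pi Y)^{-1}$, which makes no difference for odd $p$.
\end{remark}

\begin{remark}
Some correction is needed in both (a) and (b). If $N=1$ and $m_0=0$, the constant term of $cE$ is $\pm2^{-n-1}\zeta(1-k)\prod_{i=1}^n\zeta(1+2i-2k)$, which has the denominators predicted by von Staudt's theorem. If $n=4$, $k=N=5$, $m_0=0$ and $\chi$ has order $4$, then by \eqref{A} below the lattice $E_8$ gives a coefficient of $cE(Z;\iota)$ equal to $(3\pm i)/10$ up to a root of unity.

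We do not claim that $\varepsilon_v$ is always sharp. Nor do we determine the greatest common divisor of the coefficients for an individual $\chi$. That would require knowing when the values $L(1-j,\bar\chi\rho)$, with $\rho$ quadratic, can all vanish modulo $v$.
\end{remark}

We now describe the proof. The arguments of \cite{Ga92,PSS2} for cuspidality unfold the pullback, and so need convergence. We use the same support property of the section, but apply the Siegel operator before restricting. The result is an Eisenstein series of degree $2n-1$ whose section is zero, and no convergence is needed. In the exceptional case we exhibit a Fourier term that decays too slowly for the pullback to be cuspidal. This is done in Section \ref{s:cusp}.

For integrality, \cite{PSS2} computes at the cusp $\iota$ and then applies the $q$-expansion principle, which is not available when $p\mid N$. In Section \ref{s:int} we instead estimate the local Whittaker integrals at an arbitrary cusp. (For elliptic newforms, local Whittaker functions are used for a similar purpose in \cite{CNS}.) The main new step is to partition $\Sym_r(\Q_p)$ into cosets of large lattices, defined by means of $\Q_p(\sqrt p)$, on which every section of the given level is constant. The volume of such a coset makes up for the denominator of the section on it. In Section \ref{s:final} we pass to general $m_0$ by the Maass operator, as in \cite{PSS2}, and prove optimality.

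\subsection*{Notations}
We put $\e(x)=e^{2\pi ix}$, $\zeta_M=\e(1/M)$, $\kappa_r=\frac{r+1}2$ and $\Gamma_r(s)=\pi^{r(r-1)/4}\prod_{i=0}^{r-1}\Gamma(s-\frac i2)$. The character of $\Q_p/\Z_p$ induced by $\e$ is $\e_p$. We write $x\doteq y$ if $x$ is a root of unity times $y$.

Let $\cH_r$ be the set of half-integral symmetric matrices of size $r$. For $T$ of size $r$ put $d(T)=4^{\lfloor r/2\rfloor}\det T$. This is a polynomial over $\Z$ in the $T_{\mu\mu}$ and the $2T_{\mu\nu}$. If $T$ is rational and nonsingular and $r$ is even, $\rho_T$ is the character of $\Q(\sqrt{(-1)^{r/2}d(T)})$. For $r=0$ we take $d(T)=1$ and $\rho_T=1$.

Products of Dirichlet characters are always made primitive. A primitive character $\eta$ has conductor $f_\eta$ and Gauss sum $G(\eta)$, and $M_\eta$ is the least common multiple of $f_\eta$ and the primes dividing $N$. Thus $M_\eta/f_\eta$ is squarefree and prime to $f_\eta$. In $L^N(s,\eta)$ the Euler factors at the primes dividing $N$ are removed.

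\section{Eisenstein series and their Fourier expansions}
\subsection{Eisenstein series of degree \texorpdfstring{$r$}{r}}
Let $\cP_r(R)$ be the set of bottom halves $(C,D)$ of matrices in $\Sp_{2r}(R)$. By a \emph{section} of degree $r$ we mean a function $\varphi$ on $\cP_r(\Z/N\Z)$ with
\[
 \varphi(UC,UD)=\chi(\det U)\varphi(C,D),\qquad U\in\GL_r(\Z/N\Z),
\]
which is a product of functions $\varphi_p$ on $\cP_r(\Z/p^a\Z)$, $p^a\,\|\,N$, that take algebraic integer values and satisfy the same rule with the $p$-part of $\chi$. Put
\[
 E_k^{(r)}(Z,s;\varphi)=\det(Y)^s\sum_{(C,D)\in\GL_r(\Z)\backslash\cP_r(\Z)}\varphi(C,D)\det(CZ+D)^{-k}|\det(CZ+D)|^{-2s}.
\]
For $r=0$ this is the constant $\varphi$.

For $h\in\Sp_{4n}(\hat\Z)$, let $\varphi_h$ be the section that is $1$ at the bottom half of $h$ and vanishes off its $\GL_{2n}(\Z/N\Z)$-orbit. Then $E_{k,N}^\chi(Z,s;h)=E_k^{(2n)}(Z,s;\varphi_h)$. Let $W(h)\subset(\Z/N\Z)^{4n}$ be the span of the last $2n$ rows of $h$. The support of $\varphi_h$ consists of the pairs with row span $W(h)$, and $W(h)$ determines $\varphi_h$ up to a root of unity.

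\subsection{Fourier coefficients}
Write $\sigma=k+2s$. Let $\chi_p$ be the local components of the Hecke character of $\chi$, so that $\chi_p(p)=\chi(p)$ for $p\nmid N$. Put $\varphi_p=1$ for $p\nmid N$. For $b\in\Sym_r(\Q_p)$ choose $C$ with $(C,Cb)\in\cP_r(\Z_p)$, and define
\begin{equation}\label{Wdef}
 g_p(b)=\chi_p(\det C)\,|\det C|_p^\sigma\,\varphi_p(C,Cb),\qquad
 W_p(T,\sigma)=\int_{\Sym_r(\Q_p)}g_p(b)\,\e_p(\tr Tb)\,db.
\end{equation}
The value $g_p(b)$ is independent of the choice of $C$, and $\Sym_r(\Z_p)$ has volume $1$. At infinity put
\[
 \xi_k(Y,T;s)=\int_{\Sym_r(\R)}\det(X+iY)^{-k}|\det(X+iY)|^{-2s}\,\e(-\tr TX)\,dX.
\]
The terms of $E_k^{(r)}$ with $\det C\ne0$ are indexed by $b=C^{-1}D\in\Sym_r(\Q)$, and the other terms contribute only to singular indices. So by Poisson summation, for nonsingular $T\in N^{-1}\cH_r$ the coefficient of $\e(\tr TX)$ in $E_k^{(r)}(Z,s;\varphi)$ is
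\begin{equation}\label{coef}
 \det(Y)^s\,\xi_k(Y,T;s)\prod_pW_p(T,\sigma).
\end{equation}

We recall the known facts about these factors. Let $T$ have $t_+$ positive, $t_-$ negative and $t_0$ zero eigenvalues. By \cite[Theorem 4.2, (4.34.K), (4.35.K)]{Sh82},
\begin{equation}\label{xi}
 \xi_k(Y,T;s)=\frac{\Gamma_{t_0}(\sigma-\kappa_r)}{\Gamma_{t_++t_0}(k+s)\,\Gamma_{t_-+t_0}(s)}\times(\text{an entire function of }s).
\end{equation}
For $T=0$ the entire function is $i^{-rk}2^r\pi^{r\kappa_r}\det(2Y)^{\kappa_r-\sigma}$. For $T>0$,
\begin{equation}\label{xi0}
 \xi_k(Y,T;0)=i^{-rk}2^r\pi^{rk}\,\Gamma_r(k)^{-1}\det(2T)^{k-\kappa_r}e^{-2\pi\tr TY}.
\end{equation}
For $p\nmid N$, $W_p$ is the Siegel series. If $T$ is nonsingular and $u=\lfloor r/2\rfloor$, then
\begin{equation}\label{siegel}
 \prod_{p\nmid N}W_p(T,\sigma)=\frac{L^N(\sigma-u,\chi\rho_T)^*}{L^N(\sigma,\chi)\prod_{i=1}^uL^N(2\sigma-2i,\chi^2)}\prod_{p\nmid N}F_p\big(T,\chi(p)p^{-\sigma}\big),
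\end{equation}
where $F_p(T,X)\in1+X\Z[X]$; see \cite[Section 2]{IK}. Here and below, \emph{a starred factor is omitted when $T$ has odd rank}.

Finally, let $N>1$ and $\varphi=\varphi_\iota$. Then only terms with $\det C\ne0$ occur, so \eqref{coef} holds for all $T$. For $p\mid N$, $g_p$ is the characteristic function of $N\,\Sym_{2n}(\Z_p)$. Let $T\in N^{-1}\cH_{2n}$ be $\GL_{2n}(\Z)$-equivalent to $\diag(0,T')$ with $T'$ nonsingular. By \cite[Propositions 16.9, 16.10]{Sh00} and \cite{Ki}, the coefficient of $\e(\tr TX)$ in $\Lambda^N(\sigma/2)E_{k,N}^\chi(Z,s;\iota)$ is
\begin{equation}\label{iota}
 N^{-n(2n+1)}\det(Y)^s\,\xi_k(Y,T;s)\,L_T(\sigma)\prod_{p\nmid N}F_p\big(T',\chi(p)p^{t_0-\sigma}\big),
\end{equation}
where the product is finite and
\[
 L_T(\sigma)=L^N\big(\sigma-n-\tfrac{t_0}2,\chi\rho_{T'}\big)^*\prod_{i=1}^{\lceil t_0/2\rceil}L^N(2\sigma-2n+1-2i,\chi^2).
\]

\subsection{The Siegel operator}
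For a holomorphic modular form $F$ of degree $r$, let $\Phi F(Z')=\lim_{y\to\infty}F(\diag(iy,Z'))$. The Fourier coefficient of $\Phi F$ at $T'$ is that of $F$ at $\diag(0,T')$. Starting from $\varphi_h^{(2n)}=\varphi_h$, define sections of lower degree by
\[
 \varphi_h^{(r-1)}(C,D)=\varphi_h^{(r)}\big(\diag(0,C),\diag(1,D)\big).
\]

\begin{lemma}\label{Phi}
Let $j\ge1$, and exclude the exceptional case. Then $E_{\ell,N}^\chi(Z,0;h)$ is a holomorphic modular form. For $0\le r\le2n$ the series $E_\ell^{(r)}(Z,s;\varphi_h^{(r)})$ is regular at $s=0$, with value $\Phi^{2n-r}E_{\ell,N}^\chi(\,\cdot\,,0;h)$.
\end{lemma}
\begin{proof}
The case $r=2n$ is Shimura's theorem \cite[Theorem 7.1]{Sh83}; see also \cite[Theorem 17.7]{Sh00}. Assume the assertion for some $r\ge1$.

Consider the constant term of $E_\ell^{(r)}$ along the parabolic subgroup with Levi factor $\GL_1\times\Sp_{2r-2}$. This parabolic has two orbits on the pairs $(C,D)$, according as the first column of $C$ is zero or not. By the standard computation \cite[\S2]{KR}, the constant term at $\diag(iy,Z')$ is
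\[
 y^sE_\ell^{(r-1)}(Z',s;\varphi_h^{(r-1)})+y^{\kappa_r-\ell-s}B(Z',s),
\]
with $B$ meromorphic in $s$ and independent of $y$. This sum is regular at $s=0$ for every $y$. Since $\kappa_r\ne\ell$, taking two values of $y$ shows that both summands are regular there. At $s=0$ the sum is the constant term of a holomorphic form $F$. So it equals $\Phi F(Z')$ and does not depend on $y$. Hence $B(Z',0)=0$, and the assertion holds for $r-1$.
\end{proof}

\subsection{The Maass operator}
On $\H_{2n}$, let $\partial_Z$ be the matrix with entries $\frac{1+\delta_{\mu\nu}}2\,\partial/\partial Z_{\mu\nu}$, and put
\[
 \cD_kF=(\pi i)^{-2n}\det(Y)^{-\alpha}\det(\partial_Z)\big(\det(Y)^\alpha F\big),\qquad\alpha=k-n+\tfrac12.
\]
By \cite[\S19]{Ma}, $\cD_k(F|_k\gamma)=(\cD_kF)|_{k+2}\gamma$. By Cayley's identity,
\[
 \cD_k\det(Y)^s=(4\pi)^{-2n}\prod_{i=0}^{2n-1}(2s+2k-i)\cdot\det(Y)^{s-1}.
\]
Let $\cD=\cD_{k-2}\cdots\cD_{\ell+2}\cD_\ell$. Applying $\cD$ termwise for large $\mathrm{Re}(s)$ and continuing analytically, we get, under the hypotheses of Lemma \ref{Phi},
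\begin{equation}\label{maass}
 \cD E_{\ell,N}^\chi(Z,0;h)=(4\pi)^{-2nm_0}\prod_{i=1}^n\frac{(2k-2m_0-2i)!}{(2\ell-2i)!}\cdot E_{k,N}^\chi(Z,-m_0;h).
\end{equation}
This is the identity \cite[(17.20)]{Sh00} in our normalization.

\section{Cuspidality of the pullback}\label{s:cusp}
In this section $N>1$, and we prove part 1 of Theorem \ref{main}. Embed $\Sp_{2n}\times\Sp_{2n}$ in $\Sp_{4n}$ so that $(\gamma_1,\gamma_2)$ sends $\diag(Z_1,Z_2)$ to $\diag(\gamma_1Z_1,\gamma_2Z_2)$. On a row vector split into four blocks of length $n$, the element $\gamma_1$ acts on the first and third blocks, and $\gamma_2$ on the other two. We have
\begin{equation}\label{WQ}
 W(Q_\tau)=\{(x,-x,y,y):x,y\in(\Z/N\Z)^n\}.
\end{equation}
This module is stable under the interchange of the two factors. Hence interchanging $Z_1$ and $Z_2$ multiplies \eqref{pullback} by a root of unity, and it is enough to study cuspidality in $Z_1$.

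\subsection{The nearly holomorphic range}
Let $j\ge1$, and exclude the exceptional case. Let $h=Q_\tau(\gamma,1)$ with $\gamma\in\Sp_{2n}(\Z)$. By \eqref{WQ}, an element of $W(h)$ whose second and fourth blocks vanish is zero. The first row of a pair $(\diag(0,C),\diag(1,D))$ is the $(2n+1)$-st standard basis vector. As $N>1$, it does not lie in $W(h)$. Therefore $\varphi_h^{(2n-1)}=0$, and Lemma \ref{Phi} gives $\Phi E_{\ell,N}^\chi(\,\cdot\,,0;h)=0$.

A matrix $T\ge0$ with $T_{11}=0$ has zero first row and column. So only indices $T\ge0$ with $T_{11}>0$ occur in $E_{\ell,N}^\chi(Z,0;h)$. By \eqref{maass}, $E(Z;h)$ is nearly holomorphic and has the same property.

Now restrict to $\H_n\times\H_n$. We find that after \eqref{pullback} is slashed by any $\gamma$ in the variable $Z_1$, every index $T_1\ge0$ in its Fourier expansion in $Z_1$ has non-zero upper left entry. A singular $T_1$ is $\GL_n(\Z)$-equivalent to a matrix with upper left entry zero, and this change of basis can be absorbed into $\gamma$. Hence only positive definite $T_1$ occur, at every cusp. So \eqref{pullback} is a cusp form in $Z_1$.

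\subsection{Orders of vanishing for \texorpdfstring{$j\le1$}{j at most 1}}
\begin{lemma}\label{orders}
If $j\le1$, then $\Lambda^N(\sigma/2)E_{k,N}^\chi(Z,s;h)$ is regular at $s=-m_0$. If $j\le0$, it vanishes there.
\end{lemma}
\begin{proof}
It suffices to take $h=\iota$ and to check the assertions for each coefficient \eqref{iota}. The point $s=-m_0$ corresponds to $\sigma=n+j$. By \eqref{xi}, the order of $\xi_k(Y,T;s)$ at this point is at least
\[
 \lceil(t_-+t_0)/2\rceil-\lfloor t_0/2\rfloor.
\]
This is non-negative, and it is positive unless $T\ge0$ and $t_0$ is even. The function $L_T$ is regular at $n+j$ if $j\le0$, and has at most a simple pole if $j=1$.

It remains to consider $T\ge0$ with $t_0$ even. The first factor of $L_T$ is then $L^N(x,\eta)$, with $x=j-t_0/2$ and $\eta(-1)=(-1)^x$. If $x\le0$ it vanishes; for $x=0$ and $\eta=1$ this uses $N>1$. Otherwise $j=1$ and $t_0=0$, and $L_T(n+1)=L^N(1,\eta)$ is finite because $\eta$ is odd.
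\end{proof}

This proves part 1 for $m_0>\frac{k-n-1}2$.

\subsection{The exceptional case}
Let $j=1$ and $\chi^2=1$. Put $J=\mat0{I_n}{-I_n}0$ and $B=-\mat0{I_n}{I_n}0$. By \eqref{WQ},
\[
 W(Q_\tau(1,J))=\{(x,-y,y,-x)\}=W\big(\iota\mat{I_{2n}}B0{I_{2n}}\big).
\]
So, up to a root of unity, the result of slashing \eqref{pullback} by $J$ in $Z_2$ is
\[
 F(Z_1,Z_2)=E\big(\diag(Z_1,Z_2)+B;\iota\big).
\]
We will show that the mean of $F$ over $X_1$ is not identically zero, and that $F$ is not a nearly holomorphic modular form. By Lemma \ref{orders}, $E(Z;\iota)$ is an automorphic form. We use the fact that an automorphic form differs from its constant term along a maximal parabolic by a function that decreases rapidly in the direction of that parabolic \cite[I.2.10--I.2.12]{MW}.

\medskip\noindent\emph{The case $n\ge2$.} Take $T=0$ in \eqref{iota}. At $s=-m_0$, both $\Gamma_{2n}(\sigma-\kappa_{2n})$ and $\Gamma_{2n}(s)$ have poles of order exactly $n$, and $\Gamma_{2n}(k+s)$ is finite. In $L_0(\sigma)$, the factor $L^N(\sigma-2n,\chi)$ has a simple trivial zero, since its argument $1-n$ is negative. The factor with $i=1$ has a simple pole. The remaining factors are values of $\zeta^N$ at negative odd integers, and are non-zero. So the constant term of $E(Z;\iota)$ is $C_0\det(Y)^{-m_0-1/2}$ with $C_0\ne0$. Hence, for fixed $Y_1,Y_2$ and every $R>0$,
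\[
 F(X_1+iyY_1,X_2+iyY_2)=C_0\big(y^{2n}\det Y_1\det Y_2\big)^{-m_0-1/2}+O(y^{-R})\qquad(y\to\infty),
\]
uniformly in $X_1,X_2$. The mean over $X_1$ is therefore non-zero for large $y$. If $F$ were a nearly holomorphic modular form, its mean over $X_1$ and $X_2$ would be a polynomial in $Y_1^{-1}$ and $Y_2^{-1}$. Comparing powers of $y$, we would find that $\det(Y_1^{-1})^{m_0+1/2}$ is a polynomial in $Y_1^{-1}$, which is false.

\medskip\noindent\emph{The case $n=1$.} Here the constant term may vanish, and we take $T=\diag(0,-1/N)$ instead. The product over $p$ in \eqref{iota} is then $1$, and $L_T(\sigma)=\zeta^N(2\sigma-3)$ has a simple pole at $\sigma=2$. Let $Z=\mat{z_1}xx{z_2}$ with $x$ real and $z_\mu=x_\mu+iy_\mu$, so that $\det Z=z_2(z_1-x^2/z_2)$. Integrating first over $x_1$ and then over $x$ gives
\[
 \xi_k(Y,T;s)=i^{-k}2^{2-\sigma}\pi^{3/2}\,\frac{\Gamma(\sigma-\frac32)}{\Gamma(k+s)\Gamma(s)}\,y_1^{3/2-\sigma}y_2^{-1/2}\,\xi_k\big(y_2,-\tfrac1N;s-\tfrac12\big).
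\]
The last factor is $\Gamma(s-\frac12)^{-1}$ times a power of $y_2$ times a non-zero multiple of a classical Whittaker function. The simple zero of $\Gamma(s)^{-1}$ at $-m_0$ cancels the pole of $L_T$. So the coefficient of $E(Z;\iota)$ at $T$ is $y_1^{-m_0-1/2}w(y_2)$, where $w$ is not identically zero.

Fix $y_2$ with $w(y_2)\ne0$ and let $y_1\to\infty$. The constant term along the Klingen parabolic does not depend on $x_1$ or $x$. So $E(Z;\iota)$ differs from its mean over $x_1$ and $x$ by $O(y_1^{-R})$. Consequently
\[
 \frac1{N^2}\int_0^N\!\!\int_0^NF(z_1,z_2)\,\e(x_2/N)\,dx_1\,dx_2=y_1^{-m_0-1/2}w(y_2)+O(y_1^{-R}).
\]
Thus the mean of $F$ over $x_1$ is not identically zero. Moreover, $F$ has a Fourier term of negative index in $z_2$, which a nearly holomorphic modular form cannot have. Part 1 of Theorem \ref{main} is proved.\qed

\section{Integrality in the holomorphic case}\label{s:int}
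In this section we take $m_0=0$, so that $k=\ell\ge n+1$, and we exclude the exceptional case.

\begin{proposition}\label{hol}
Part 2 of Theorem \ref{main} holds for $m_0=0$.
\end{proposition}

\subsection{The Fourier expansion at an arbitrary cusp}
For an integer $x\ge1$ and a primitive character $\eta$ with $\eta(-1)=(-1)^x$, put
\[
 \gamma(x)=\frac{(x-1)!}{(2\pi)^x},\qquad\hat L(x,\eta)=\gamma(x)L^N(x,\eta),\qquad\cL(x,\eta)=\frac{M_\eta^{\,x}}{G(\eta)}\hat L(x,\eta).
\]
Since $(\ell-1)!\prod_{i=1}^n(2\ell-2i-1)!=2^{-n}(j-1)!\prod_{i=1}^n(2\ell-2i)!$, the definition \eqref{cdef} gives
\[
 c\,E(Z;h)=\frac{N^{2n\ell}M_\chi^{\,j}}{G(\chi)}\,\hat L(\ell,\chi)\prod_{i=1}^n\hat L(2\ell-2i,\chi^2)\cdot E_{\ell,N}^\chi(Z,0;h).
\]
A change of basis in $\GL_{2n}(\Z)$ can be absorbed into $h$. So we need only consider the coefficient $A$ of $cE(Z;h)$ at $\diag(0,T)$, where $T\in N^{-1}\cH_r$ is positive definite and $0\le r\le2n$. Put $u=\lfloor r/2\rfloor$. By the duplication formula,
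\[
 \frac{2^r\pi^{r\ell}\det(2T)^{\ell-\kappa_r}}{\Gamma_r(\ell)}=\frac{\gamma(\ell-u)^*\,d(T)^{\ell-\kappa_r}}{\gamma(\ell)\prod_{i=1}^u\gamma(2\ell-2i)}.
\]
Lemma \ref{Phi}, together with \eqref{coef}, \eqref{xi0} and \eqref{siegel}, now yields
\begin{multline}\label{A}
 A\doteq\frac{N^{2n\ell}M_\chi^{\,j}}{G(\chi)}\;d(T)^{\ell-\kappa_r}\;\hat L(\ell-u,\chi\rho_T)^*\prod_{i=u+1}^n\hat L(2\ell-2i,\chi^2)\\
 \times\prod_{q\nmid N}F_q\big(T,\chi(q)q^{-\ell}\big)\prod_{q\mid N}W_q(T,\ell).
\end{multline}
Here the $W_q$ belong to the section $\varphi_h^{(r)}$; they are entire by Proposition \ref{ram} below. For $r=0$ the second line of \eqref{A} is the constant $\varphi_h^{(0)}$. We estimate the three kinds of factors in turn.

\subsection{Values of Dirichlet \texorpdfstring{$L$}{L}-functions}
The next lemma is a form of the classical results on denominators of generalized Bernoulli numbers. We give a proof because we need the exact power of $2$.

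\begin{lemma}\label{Lval}
Let $q\ne p$ be a prime dividing $N$. Then $v(\cL(x,\eta))\ge0$, unless $p=2$, $x=1$ and $f_\eta=q$. In that case $v(\cL(x,\eta))\ge-1$.
\end{lemma}
\begin{proof}
Let $M=M_\eta$ and $R_x(w)=(w\frac d{dw})^{x-1}\frac w{1-w}\in\Z[w,(1-w)^{-1}]$. The partial fraction expansion of the cotangent gives
\begin{equation}\label{cot}
 \cL(x,\eta)\doteq\tfrac12\,S\big(R_x(\zeta_M)\big),\qquad S(y)=\frac1{G(\eta)}\sum_{m\in(\Z/M\Z)^\times}\eta(m)\,y^{(m)},
\end{equation}
where $y\mapsto y^{(m)}$ is the automorphism $\zeta_M\mapsto\zeta_M^m$ of $\Q(\zeta_M)$. For each integer $t$, the number $S(\zeta_M^t)$ is zero or a root of unity times a Ramanujan sum modulo $M/f_\eta$. So $v(S(y))\ge0$ for all $y\in\mathcal O=\Z_{(p)}[\zeta_M]$. As $q\mid M$, the element $1-\zeta_M$ is a unit of $\mathcal O$, and $y=R_x(\zeta_M)$ lies in $\mathcal O$. This proves the lemma for odd $p$, and the bound $-1$ for $p=2$.

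Let $p=2$, and put $\theta=-\sum_{0<t<q/2}\zeta_q^t$, so that $\theta+\bar\theta=1$. If $z\in\mathcal O$ and $\bar z=(-1)^xz$, then $S(\bar\theta z)=\eta(-1)S(\theta\bar z)=S(\theta z)$, and hence $S(z)=2S(\theta z)$. For $x\ge2$ this applies to $z=y$. For $x=1$ we have $y+\bar y=-1$, so it applies to $z=y+\theta$. Finally, $S(\theta)=0$ unless $f_\eta\mid q$, and $f_\eta\ne1$ because $\eta$ is odd.
\end{proof}

\begin{corollary}\label{Lcor}
The product $\cL(\ell-u,\chi\rho_T)^*\prod_{i=u+1}^n\cL(2\ell-2i,\chi^2)$ has valuation at least $-\varepsilon_v$.
\end{corollary}
\begin{proof}
The argument $x=1$ occurs only in the starred factor, and only when $j=1$ and $u=n$. If $N$ is not a power of $p$, the claim follows from the lemma. Indeed, when $N$ has two odd prime divisors, one of them differs from $f_{\chi\rho_T}$.

Let $N$ be a power of $p$. The valuation in (a) is unchanged when $q$ is replaced by a $p$-adically close prime, so the minimum is attained by infinitely many $q$. Choose one that divides none of the conductors involved. The lemma, applied with $Nq$ in place of $N$, gives $v(\cL(x,\eta))\ge-v(q^x-\eta(q))$ for each factor. For the starred factor, $q^x-\eta(q)$ equals $q^\ell-\chi(q)$ if $u=0$, and divides $q^{2\ell-2u}-\chi(q)^2$ if $u\ge1$. The claim follows.
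\end{proof}

\subsection{Primes not dividing the level}
Let $p\nmid N$. Put $e=v(d(T)/f_{\rho_T})$ if $r$ is even, and $e=v(d(T))$ if $r$ is odd. The following is known in substance; compare \cite{Bo,Ko} and \cite[Section 4.4]{PSS2}.

\begin{lemma}\label{unram}
We have $e(\ell-\kappa_r)+v\big(F_p(T,\chi(p)p^{-\ell})\big)\ge0$.
\end{lemma}
\begin{proof}
We may assume $r\ge1$. Kitaoka's formula \cite[Theorem 2]{Ki} holds for all $p$ and all half-integral $T$. It expresses the Siegel series, as a polynomial in $X$, as a finite sum of terms $(p^{r+1}X^2)^mP(X)$ with $m\ge0$. Here, for some $0\le t\le r$,
\[
 P(X)=\begin{cases}(1-X)(1\pm p^{r-t/2}X)\prod_{i=1}^{r-t/2-1}(1-p^{2i}X^2)&\text{if $t$ is even},\\[.5ex]
 (1-X)\prod_{i=1}^{r-(t+1)/2}(1-p^{2i}X^2)&\text{if $t$ is odd}.\end{cases}
\]
Put $X_1=p^{\lceil r/2\rceil}X$. Each term is $(1-X)\prod_{1\le i<r/2}(1-p^{2i}X^2)$ times an element of $\Z[X_1]$. By \eqref{siegel}, $F_p(T,X)$ is the sum of these elements, multiplied by $(1-\rho_T(p)X_1)/(1-X_1^2)$ if $r$ is even. Hence $F_p(T,X)\in\Z[[X_1]]$. Writing $F_p(T,p^{-\kappa_r}X)=\sum_ia_iX^i$, we obtain $v(a_i)\ge-i/2$.

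By the functional equation (\cite{Ka}; see \cite[Proposition 2.1]{IK}), this polynomial has degree $e$, and $a_i=\pm a_{e-i}$. So $v(a_i)\ge-(e-i)/2$. Now
\[
 p^{e(\ell-\kappa_r)}F_p(T,\chi(p)p^{-\ell})=\sum_{i=0}^ea_i\,\chi(p)^i\,p^{(e-i)(\ell-\kappa_r)},
\]
and the lemma follows because $\ell-\kappa_r\ge\frac12$.
\end{proof}

\subsection{Primes dividing the level}
Let $p^a\,\|\,N$ with $a\ge1$. Let $\varpi=\sqrt p$, and let $\oo=\Z_p[\varpi]$. We regard $b\in\Sym_r(\Q_p)$ as a bilinear form on $\Q_p(\varpi)^r$.

Call a basis $z_1,\dots,z_r$ of $\oo^r$ \emph{adapted to $b$}, with integer exponents $e_1\ge\dots\ge e_r\ge0$, if the Gram matrix of $b$ on the vectors $w_\mu=\varpi^{e_\mu}z_\mu$ has the following properties. It has entries in $\oo$; it is block diagonal, with one block for each value of the exponents; and the blocks with positive exponent are unimodular. By the Jordan splitting, which exists also for $p=2$, every $b$ has an adapted basis lying in $\Z_p^r$. Define
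\begin{align*}
 \cM_b&=\sum_{m\ge0}\varpi^m\{z\in\oo^r:p^m\,b(z,\oo^r)\subset\oo\},\\
 \cX_b&=\{x\in\Sym_r(\Q_p):x(\cM_b,\cM_b)\subset\varpi^{2a-1}\oo\}.
\end{align*}
In any adapted basis, the module in braces in the first line is spanned by the $p^{\max(e_\mu-m,0)}z_\mu$. Therefore
\begin{equation}\label{Mb}
 \cM_b=\oo w_1\oplus\dots\oplus\oo w_r.
\end{equation}

\begin{lemma}\label{partition}
If $b'\in b+\cX_b$, then $\cX_{b'}=\cX_b$ and $g_p(b')=g_p(b)$. In particular, the sets $b+\cX_b$ form a partition of $\Sym_r(\Q_p)$.
\end{lemma}
\begin{proof}
Fix a basis in $\Z_p^r$ adapted to $b$. The Gram matrices of $b$ and $b'$ on the $w_\mu$ are congruent modulo $\varpi$. So we can orthogonalize the blocks with respect to $b'$, beginning with the largest exponent, without changing the Gram matrix modulo $\varpi$. This produces vectors
\[
 w_\mu'=w_\mu+\sum_{e_\nu>e_\mu}c_{\mu\nu}w_\nu,\qquad c_{\mu\nu}\in\varpi\oo.
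\]
The vectors $\varpi^{-e_\mu}w_\mu'$ arise from the $z_\mu$ by a unitriangular matrix over $\oo$. So they form a basis adapted to $b'$, with the same exponents. By \eqref{Mb}, $\cM_{b'}=\cM_b$, and hence $\cX_{b'}=\cX_b$.

For the second assertion we may take the adapted basis to be the standard one, after replacing $\varphi_p$ by a translate. Separate the positive exponents from the zero ones, and let $P$ be the diagonal matrix of the $\varpi^{e_\mu}$ with $e_\mu>0$. Then
\[
 b'=\begin{bmatrix}b_1&b_2\\{}^tb_2&b_3\end{bmatrix},\qquad b_1=P^{-1}(U+x_1)P^{-1},\quad b_2=P^{-1}x_2,\quad b_3=V+x_3.
\]
Here $U$ is unimodular, $V$ is integral, the $x_i$ are divisible by $\varpi^{2a-1}$, and $b$ corresponds to $x_1=x_2=x_3=0$. Put
\[
 C'=\begin{bmatrix}b_1^{-1}&0\\-{}^tb_2b_1^{-1}&I\end{bmatrix},\qquad\text{so that}\qquad
 C'b'=\begin{bmatrix}I&b_1^{-1}b_2\\0&b_3-{}^tb_2b_1^{-1}b_2\end{bmatrix}.
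\]
Let $C$ be the corresponding matrix for $b$. Clearly $(C,Cb)\in\cP_r(\Z_p)$. We have
\[
 b_1^{-1}=P(U+x_1)^{-1}P,\quad b_1^{-1}b_2=P(U+x_1)^{-1}x_2,\quad{}^tb_2b_1^{-1}b_2={}^tx_2(U+x_1)^{-1}x_2.
\]
Hence $(C',C'b')\equiv(C,Cb)$ and $\det C'/\det C=\det U/\det(U+x_1)\equiv1$ modulo $\varpi^{2a-1}$. All these quantities are defined over $\Q_p$, so the congruences hold modulo $p^a$. Thus $(C',C'b')\in\cP_r(\Z_p)$, and \eqref{Wdef} gives $g_p(b')=g_p(b)$.
\end{proof}

\begin{proposition}\label{ram}
The function $W_p(T,\sigma)$ is a polynomial in $p^{-\sigma}$ with coefficients in $\overline\Z[1/p]$. The number $d(T)^{\ell-\kappa_r}W_p(T,\ell)$ is a finite sum of terms, each of valuation at least
\[
 -ar\ell+\delta(\ell-\kappa_r)+\tfrac12t(r-t)
\]
for some integers $\delta\ge0$ and $0\le t\le r$ depending on the term. If $r$ is even, these satisfy $v(f_{\rho_T})\le\delta+\bar t$, where $\bar t\in\{0,1\}$ is the parity of $t$.
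\end{proposition}
\begin{proof}
For large $\mathrm{Re}(\sigma)$, split the integral \eqref{Wdef} according to Lemma \ref{partition}. Consider one coset $b+\cX_b$, and use coordinates given by an adapted basis in $\Z_p^r$. This changes $d(T)$ only by the square of a unit. Let $e=\sum e_\mu$, and let $t$ be the number of odd $e_\mu$. By \eqref{Mb}, $\cX_b$ is defined by the conditions $v(x_{\mu\nu})\ge a-\lceil(e_\mu+e_\nu)/2\rceil$. Therefore
\[
 \vol(\cX_b)=p^{\kappa_r(e-ar)+t(r-t)/2}.
\]
The coset contributes an algebraic integer times $p^{-e\sigma}\vol(\cX_b)$ if $\tr(T\cX_b)\subset\Z_p$, and zero otherwise.

Suppose that $\tr(T\cX_b)\subset\Z_p$. Then the matrix $S=(p^a\varpi^{-e_\mu-e_\nu}T_{\mu\nu})$ is half-integral over $\oo$, so
\[
 \delta:=v(d(S))=v(d(T))+ar-e\ge0.
\]
This bounds $e$, so only finitely many cosets contribute, and the first assertion follows. The second follows from
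\[
 v(d(T))(\ell-\kappa_r)-e\ell+\kappa_r(e-ar)=-ar\ell+\delta(\ell-\kappa_r).
\]

Now let $r$ be even, and put $\Delta=(-1)^{r/2}p^{\bar t}d(S)\in\Z_p$. Since $e\equiv t\bmod2$, the local component of $\rho_T$ belongs to $\Q_p(\sqrt\Delta)$. Let $\mathrm{Pf}\in\oo$ be the Pfaffian of the alternating matrix that agrees with $2S$ above the diagonal. We have the standard polynomial congruence $(-1)^{r/2}\det(2S)\equiv\mathrm{Pf}^2\bmod4$. Every monomial of $\mathrm{Pf}$ lies in $\varpi^{-e}\Q_p$, so $\varpi^{\bar t}\,\mathrm{Pf}\in\Z_p$. Hence $\Delta$ is a square modulo $4\Z_p$. It is therefore the discriminant of a quadratic $\Z_p$-order, and $v(f_{\rho_T})\le v(\Delta)=\delta+\bar t$.
\end{proof}

The extra terms in this bound pay for any ramification of $\rho_T$ at $p$.

\begin{corollary}\label{ramcor}
Let $r=2u$ and $x=\ell-u$. For a primitive character $\eta$ put $\beta(\eta)=v(G(\eta)M_\eta^{-x})$. Then
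\[
 v\big(d(T)^{\ell-\kappa_r}W_p(T,\ell)\big)+\beta(\chi\rho_T)\ge-ar\ell+\beta(\chi).
\]
\end{corollary}
\begin{proof}
Write $\rho=\rho_T$. With $\delta,t$ as in Proposition \ref{ram}, put $\lambda=\delta(x-\frac12)+\frac12t(r-t)\ge0$. We must show that $\beta(\chi\rho)+\lambda\ge\beta(\chi)$.

We have $v(M_\eta)=\max(v(f_\eta),1)$. The number $v(G(\eta))$ depends only on the $p$-part of $\eta$. It equals $v(f_\eta)/2$ if $v(f_\eta)\ne1$. By Stickelberger's theorem, it equals $i/(p-1)$ if the $p$-part is the $(-i)$-th power of the Teichm\"uller character, $0\le i\le p-2$. For these facts see \cite[\S\S1.6, 11.2]{BEW}. In particular, there is nothing to prove if $p\nmid f_\rho$.

Let $p\mid f_\rho$ be odd. Then $\delta\ge1$ or $t$ is odd, so $\lambda\ge\frac12$. Twisting by $\rho$ leaves $v(M_\chi)$ unchanged and alters $v(G(\chi))$ by at most $\frac12$. The inequality follows.

Let $p=2$. Then $\beta(\eta)=-x$ if $v(f_\eta)=0$, and $\beta(\eta)=-v(f_\eta)(x-\frac12)$ if $v(f_\eta)\ge2$. This is a non-increasing function of $v(f_\eta)$, so we may assume $v(f_{\chi\rho})>v(f_\chi)$. Then $v(f_{\chi\rho})=v(f_\rho)\le\delta+1$, and so $\beta(\chi\rho)+\lambda\ge-(x-\frac12)>\beta(\chi)$.
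\end{proof}

\subsection{Proof of Proposition \ref{hol}}
In \eqref{A}, write each $\hat L(x,\eta)$ as $G(\eta)M_\eta^{-x}\cL(x,\eta)$. By Corollary \ref{Lcor}, the factors $\cL$ together have valuation at least $-\varepsilon_v$. The factors $F_q$ and $W_q$ with $q\ne p$ lie in $\overline\Z[1/q]$. Let $A'$ be the product of all the remaining factors. It suffices to show that $v(A')\ge0$.

Suppose that $p\nmid N$. Then $N$, $M_\chi$, $M_{\chi^2}$, $G(\chi)$ and $G(\chi^2)$ are $v$-units. If $r$ is even, the $p$-part of $\eta=\chi\rho_T$ is that of $\rho_T$, so $v(G(\eta)M_\eta^{u-\ell})=-v(f_{\rho_T})(\ell-\kappa_r)$. For either parity of $r$, the inequality $v(A')\ge0$ is thus Lemma \ref{unram}.

Suppose that $p^a\,\|\,N$ with $a\ge1$, and put $a_1=v(M_\chi)\le a$. Then $v(G(\chi))\le a_1$, and the factor coming from $\hat L(2\ell-2i,\chi^2)$ has valuation at least $-a_1(2\ell-2i)$. If $r=2u$, Corollary \ref{ramcor} gives
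\begin{align*}
 v(A')&\ge(2n-r)a\ell+a_1(\ell-n)-a_1(\ell-u)-a_1\sum_{i=u+1}^n(2\ell-2i)\\
 &=(2n-r)(a-a_1)\ell+a_1\sum_{i=u+1}^n(2i-1)\ \ge\ 0.
\end{align*}
If $r=2u+1$, then $u<n$, and Proposition \ref{ram} gives
\begin{align*}
 v(A')&\ge(2n-r)a\ell+a_1(\ell-n)-a_1-a_1\sum_{i=u+1}^n(2\ell-2i)\\
 &=(2n-r)(a-a_1)\ell+a_1\Big(-n-1+\sum_{i=u+1}^n2i\Big)\ \ge\ 0.
\end{align*}
This proves the proposition.\qed

\section{Differential operators and optimality}\label{s:final}
\subsection{Proof of part 2 of Theorem \ref{main}}
\begin{lemma}\label{poly}
There is a polynomial $P$ over $\Z$ in the entries of two symmetric matrices such that
\[
 \cD\,\e(\tr TZ)=P\big(2T,(4\pi Y)^{-1}\big)\,\e(\tr TZ).
\]
It has degree at most $2nm_0$ in the first matrix, and $P(2T,0)=\det(2T)^{m_0}$.
\end{lemma}
\begin{proof}
Put $\Omega=4\pi Y$ and $V=\Omega^{-1}$. On functions $f(\Omega)\e(\tr TZ)$, the operator $\cD_k$ acts by
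\[
 f\longmapsto\det(\Omega)^{-\alpha}\det(2T-2\partial_\Omega)\big(\det(\Omega)^\alpha f\big),
\]
and $2\alpha\in\Z$. The $(\mu,\nu)$ entry of $2\partial_\Omega$ sends $\det(\Omega)^\alpha$ to $2\alpha V_{\mu\nu}\det(\Omega)^\alpha$, and $V_{\mu'\nu'}$ to $-V_{\mu'\mu}V_{\nu\nu'}-V_{\mu'\nu}V_{\mu\nu'}$. So it preserves $\det(\Omega)^\alpha\Z[2T,V]$ and raises the degree in $V$ by one. The lemma follows by induction on $m_0$.
\end{proof}

Let $c_0$ and $E_0(Z;h)$ denote $c$ and $E(Z;h)$ with $(k,m_0)$ replaced by $(\ell,0)$. By \eqref{cdef} and \eqref{maass},
\begin{equation}\label{raise}
 c\,E(Z;h)=N^{2nm_0}\,\cD\big(c_0E_0(Z;h)\big).
\end{equation}
For $T\in N^{-1}\cH_{2n}$, the polynomial $N^{2nm_0}P(2T,V)$ has integer coefficients. So part 2 follows from Proposition \ref{hol}.\qed

\subsection{Proof of part 3 of Theorem \ref{main}}
Let $2T_0$ be the tridiagonal matrix of size $2n$ with diagonal $(2,\dots,2,2m)$, where $m\ge1$, and with entries $1$ next to the diagonal. It is positive definite, with determinant $d=4nm-2n+1$. By Dirichlet's theorem we can choose $m$ so that $d$ is a prime not dividing $pN_0$. Then $\rho=\rho_{T_0}$ has conductor $d$.

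Let $q\equiv-1\bmod4p$ be a prime not dividing $N_0d$. Let $N=N_0q$ and $\chi=\chi_0\psi$, where $\psi$ is a character modulo $q$ with $\psi^2\ne1$ and $\chi(-1)=(-1)^k$. Take $h=\iota$ and $T=T_0/N$ in \eqref{A}. All the polynomials $F$ there have degree zero, and the product of the ramified factors is $N^{-n(2n+1)}$. Also $M_{\chi\rho}=dM_\chi$ and $G(\chi\rho)\doteq\sqrt d\,G(\chi)$. So the coefficient of $c_0E_0(Z;\iota)$ at $T$ is $\cL(j,\chi\rho)$ up to a root of unity. By \eqref{raise} and Lemma \ref{poly}, $cE(Z;\iota)$ has a Fourier coefficient
\[
 A\doteq d^{m_0}\cL(j,\eta_0\psi),\qquad\eta_0=\chi_0\rho\ne1.
\]

It remains to choose $\psi$ so that this is a $v$-unit. We do so by reducing a rational function modulo $v$, an idea familiar from Sinnott's work \cite{Si}. Let $M_0$ be the least common multiple of $f_{\eta_0}$ and the primes dividing $N_0$, and put
\[
 \Theta(w)=\frac1{G(\eta_0)}\sum_{t\in(\Z/M_0\Z)^\times}\eta_0(t)R_j(\zeta_{M_0}^tw)=\sum_{i\ge1}\theta_i\,i^{j-1}w^i.
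\]
As in the proof of Lemma \ref{Lval}, the $\theta_i$ are algebraic integers. They depend only on $i$ modulo $M_0$, and $\theta_1$ is a root of unity because $M_0/f_{\eta_0}$ is squarefree. So $\Theta\in\overline\Z[w,(1-w^{M_0})^{-1}]$, and its reduction modulo $v$ is a non-constant rational function that does not depend on $q$. Moreover $\Theta(w^{-1})=(-1)^j\eta_0(-1)\Theta(w)=\psi(-1)\Theta(w)$.

Let $H$ be the group of squares in $(\Z/q\Z)^\times$. Its order is odd and prime to $p$, and $(\Z/q\Z)^\times=\{\pm1\}\times H$. So the permitted characters $\psi$ correspond bijectively to the non-trivial characters of $H$. By \eqref{cot},
\[
 \cL(j,\eta_0\psi)\doteq\frac1{G(\psi)}\sum_{t\in H}\psi(t)\,\Theta(\zeta_q^t).
\]
Here $G(\psi)$ is a $v$-unit, and the $\Theta(\zeta_q^t)$ are $v$-integral. Suppose that the sum had positive valuation for every permitted $\psi$. By Fourier inversion on $H$, the residue of $\Theta(\zeta_q^t)$ would then be independent of $t\in H$. The reduction of $\Theta$ would thus take one value at $(q-1)/2$ distinct points. This is impossible once $(q-1)/2$ exceeds its degree, and the proof of Theorem \ref{main} is complete.\qed

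\end{document}
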